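\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wedge}{\mathsf{\Lambda}}
\newcommand{\dG}{d_\Gamma}
\newcommand{\UG}{\widetilde{U\Gamma}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}

\title{A short proof that dominated representations are Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a linear representation of a finitely generated group has a singular value gap that is exponential in the word length, then the group is word-hyperbolic and the representation is Anosov. We give an elementary proof of this theorem of Kapovich--Leeb--Porti \cite{KLP2} and Bochi--Potrie--Sambarino \cite{BPS}. It consists in summing one inequality about matrix norms over pairs of paths in the Cayley graph. The same proof applies to gaps that grow like any power larger than $2$ of the word length, and this threshold is sharp.
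\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to derive, from one elementary estimate on matrix norms, the equivalence of two properties of a representation $\rho\colon\Gamma\to\GL(d,\R)$ of a finitely generated group. Given $1\le p\le d-1$, these properties are:
\begin{enumerate}[label=\arabic*.]
\item $\rho$ is \emph{$p$-dominated}, that is, there are $C,\lambda>0$ such that the singular values $\sigma_i$ and the word length $|\cdot|$ satisfy
\begin{equation}\label{e.dom}
\frac{\sigma_{p+1}(\rho(\gamma))}{\sigma_p(\rho(\gamma))}\le Ce^{-\lambda|\gamma|}\qquad(\gamma\in\Gamma);
\end{equation}
\item $\Gamma$ is word-hyperbolic and $\rho$ is \emph{$p$-Anosov}.
\end{enumerate}

\medskip

The Anosov property, due to Labourie \cite{La} and Guichard--Wienhard \cite{GW}, is a dynamical condition over the geodesic flow of $\Gamma$. Its equivalence with \eqref{e.dom} is the reason why \eqref{e.dom} is now often taken as the definition. Kapovich, Leeb and Porti \cite{KLP1,KLP2} deduced the equivalence from a higher rank Morse lemma, which they proved by passing to asymptotic cones and studying Euclidean buildings; see also \cite{Gui}. Related criteria for groups already known to be hyperbolic are due to Gu\'eritaud, Guichard, Kassel and Wienhard \cite{GGKW}.

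The work closest to ours is the second proof, by Bochi, Potrie and Sambarino \cite[Theorems~3.2 and~8.4, Propositions~4.5, 4.6 and~4.9]{BPS}. It has two substantial inputs. One is the theorem of Bochi and Gourmelon \cite{BG} on dominated splittings, first proved with Oseledets' theorem and later without it \cite{BM,QTZ}. The other is Bowditch's topological characterization of hyperbolic groups \cite{Bow}. To apply the latter one must build a limit set, show that it is perfect, and show that the action on its triples is proper and cocompact.

\medskip

The proof below uses neither input, and no higher rank Morse lemma. Its starting point is that a matrix $X$ of rank one satisfies
\begin{equation}\label{e.rankone}
\|AXB\|\,\|X\|=\|AX\|\,\|XB\|\qquad\text{for all } A,B.
\end{equation}
In Section~\ref{s.linear} we check that this holds approximately when $X$ is close to rank one.

In Section~\ref{s.hyp} we prove that $\Gamma$ is hyperbolic (Theorem~\ref{t.hyp}). Take $p=1$ and put $f(g,h)=\log\|\rho(g^{-1}h)\|$. The approximate form of \eqref{e.rankone} says that the mixed second difference of $f$ across two distant edges of the Cayley graph is small. Summing over the two halves of a geodesic, we find that $f$ is additive along geodesics up to a bounded error. Summing over a piece of one side of a triangle and the two other sides, we find that the triangle is slim.

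In Section~\ref{s.anosov} we prove the equivalence (Theorem~\ref{t.main}). The additivity of $f$ gives one inequality that contains both the transversality of the limit maps and the dominated splitting. Section~\ref{s.general} passes to semi-simple target groups by the usual reduction. Besides textbook facts, we quote only this reduction and the construction of the geodesic flow, which is needed to state the Anosov property. The further topics of \cite{BPS} (multicones, analyticity, the Morse lemma) are not treated here.

\medskip

Several ingredients have precedents. Lemma~\ref{l.key} is a three-matrix relative of the avalanche principle \cite{GS,DK}. For exponential gaps, estimates like those of Lemmas~\ref{l.additive} and~\ref{l.growth} are known \cite{BM,QTZ}, and the last step in the proof of Lemma~\ref{l.growth} appears in \cite{BM}. Decay of second differences is a known property of suitable metrics on hyperbolic groups \cite{Mi,NS}; here it is used in the opposite direction, in the spirit of the divergence criteria for hyperbolicity. The construction of the limit maps (Lemmas~\ref{l.U} and~\ref{l.limit}) follows \cite{Fl,GGKW,BPS}, and the easy implication from the Anosov property to domination follows \cite[\S4]{BPS}. Our contribution is the double summation of Lemma~\ref{l.sum} and its two applications.

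\section{Matrices with a singular value gap}\label{s.linear}

\subsection{Notation}
All norms are Euclidean norms or the associated operator norms. For each $X\in\GL(d,\R)$ fix a singular value decomposition $X=\sum_i\sigma_i(X)\,u_iv_i^{\mathsf t}$, where $(u_i)$ and $(v_i)$ are orthonormal bases and $\sigma_1(X)\ge\dots\ge\sigma_d(X)$. Put
\[
\tau_p(X)\coloneqq\frac{\sigma_{p+1}(X)}{\sigma_p(X)},\qquad
\kappa(X)\coloneqq\|X\|\,\|X^{-1}\|,\qquad
U_p(X)\coloneqq\operatorname{span}(u_1,\dots,u_p).
\]
From the decomposition we read off that $\kappa(X)\ge1/\tau_1(X)$, and that
\begin{gather}
\sigma_{d-p}(X^{-1})=\sigma_{p+1}(X)^{-1},\qquad \tau_{d-p}(X^{-1})=\tau_p(X),\label{e.inverse}\\
\|\Wedge^pX\|=\sigma_1(X)\cdots\sigma_p(X),\qquad \tau_1(\Wedge^pX)=\tau_p(X).\label{e.wedge}
\end{gather}
The minimax principle gives $\sigma_i(AXB)\le\|A\|\,\sigma_i(X)\,\|B\|$. It also gives, for subspaces $P$ and $Q$ of dimensions $p$ and $d-p$,
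\begin{equation}\label{e.minimax}
\sigma_i(X|_P)\le\sigma_i(X)\quad(1\le i\le p),\qquad \sigma_{p+1}(X)\le\|X|_Q\|.
\end{equation}
Here $\sigma_p(X|_P)$ is the minimum of $\|Xv\|$ over unit vectors $v\in P$. On the Grassmannian $\Gr_p(\R^d)$ we use the standard metric: $\dist(P,P')$ is the largest distance from a unit vector of $P$ to $P'$.

\subsection{Two estimates}
The first estimate is the approximate form of \eqref{e.rankone}.

\begin{lem}\label{l.key}
For invertible operators $A,X,B$ on a Euclidean space of dimension at least $2$,
\[
\left|\log\frac{\|AXB\|\,\|X\|}{\|AX\|\,\|XB\|}\right|\le3\,\kappa(A)\,\kappa(B)\,\tau_1(X).
\]
\end{lem}

\begin{proof}
Rescale so that $\|A\|=\|X\|=\|B\|=1$, and let $\tau=\tau_1(X)$. The operator $R=u_1v_1^{\mathsf t}$ satisfies $\|X-R\|=\tau$ and $\|ARB\|=\|AR\|\,\|RB\|$. Replacing $R$ by $X$ changes each of the last three norms by at most $\tau$, and they all stay in $[0,1]$. So the numbers $\|AXB\|$ and $\|AX\|\,\|XB\|$ differ by at most $3\tau$. Both are at least $1/(\kappa(A)\kappa(B))$, and the lemma follows from the mean value theorem for the logarithm.
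\end{proof}

The second estimate is standard (compare \cite[Lemmas~A.4 and~A.5]{BPS}). It is not needed until Section~\ref{s.anosov}.

\begin{lem}\label{l.U}
For $A,X,B\in\GL(d,\R)$,
\[
\dist\big(A\,U_p(X),\,U_p(AXB)\big)\le\kappa(A)\,\kappa(B)\,\tau_p(X).
\]
\end{lem}

\begin{proof}
Let $Y=AXB$ and let $w\in A\,U_p(X)$ be a unit vector. By the singular value decomposition of $Y$, the distance from $w$ to $U_p(Y)$ is at most $\sigma_{p+1}(Y)\,\|Y^{-1}w\|$. The first factor is at most $\|A\|\,\|B\|\,\sigma_{p+1}(X)$. Since $A^{-1}w\in U_p(X)$, the second is at most $\|A^{-1}\|\,\|B^{-1}\|/\sigma_p(X)$.
\end{proof}

\section{From domination to word-hyperbolicity}\label{s.hyp}

\subsection{Statement}
Let $\Gamma$ be a group with a fixed finite symmetric generating set and word metric $\dG(g,h)=|g^{-1}h|$. All our statements are trivial for finite groups, so we take $\Gamma$ infinite. We regard geodesics as sequences of elements of $\Gamma$. The group is \emph{word-hyperbolic} if each side of every geodesic triangle lies within a uniformly bounded distance of the union of the other two.

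Fix $\rho\colon\Gamma\to\GL(d,\R)$ and $1\le p\le d-1$. Define a non-increasing function $\eps\colon\R\to(0,1]$ by
\[
\eps(t)\coloneqq\sup\big\{\tau_p(\rho(\gamma)) : |\gamma|\ge t\big\}.
\]
Thus $\rho$ is $p$-dominated exactly when $\eps$ decays exponentially. We shall only use the weaker condition
\begin{equation}\label{e.summable}
\sum_{k\ge1}k\,\eps(k)<\infty .
\end{equation}
By monotonicity, it implies that $\sum_k k\,\eps(k/a-b)<\infty$ for all $a>0$ and $b\in\R$.

\begin{teo}\label{t.hyp}
If $\rho$ satisfies \eqref{e.summable}, and in particular if $\rho$ is $p$-dominated, then $\Gamma$ is word-hyperbolic.
\end{teo}

Condition \eqref{e.summable} is assumed until the theorem is proved.

\subsection{Summing over a pair of paths}
For $g,g',h,h'\in\Gamma$ put
\begin{align*}
f(g,h)&\coloneqq\log\|\Wedge^p\rho(g^{-1}h)\|,\\
[g,g';h,h']&\coloneqq f(g,h)+f(g',h')-f(g,h')-f(g',h).
\end{align*}
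Then $f(g,g)=0$ and, by \eqref{e.wedge},
\begin{equation}\label{e.sym}
f(g,h)+f(h,g)=\log\kappa\big(\Wedge^p\rho(g^{-1}h)\big)\ge-\log\eps\big(\dG(g,h)\big).
\end{equation}
For $a\ge1$, an \emph{$a$-path} is a sequence in $\Gamma$ whose consecutive terms are at distance at most $a$. Let $M_a\coloneqq3\max_{|\gamma|\le a}\kappa(\Wedge^p\rho(\gamma))^2$.

\begin{lem}\label{l.sum}
Any two $a$-paths $(g_0,\dots,g_m)$ and $(h_0,\dots,h_n)$ satisfy
\[
\big|[g_0,g_m;h_0,h_n]\big|\le M_a\sum_{i=0}^{m-1}\sum_{j=0}^{n-1}\eps\big(\dG(g_i,h_j)\big).
\]
\end{lem}

\begin{proof}
Telescoping in each variable gives
\[
[g_0,g_m;h_0,h_n]=\sum_{i=0}^{m-1}\sum_{j=0}^{n-1}[g_i,g_{i+1};h_j,h_{j+1}].
\]
The $(i,j)$ term is the logarithm bounded in Lemma~\ref{l.key}, where $A$, $X$, $B$ are the images under $\Wedge^p\rho$ of $g_{i+1}^{-1}g_i$, $g_i^{-1}h_j$, $h_j^{-1}h_{j+1}$. By \eqref{e.wedge}, $\tau_1(X)\le\eps(\dG(g_i,h_j))$.
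\end{proof}

Call a finite or infinite sequence $(g_i)$ an \emph{$a$-quasi-geodesic} if
\[
|i-j|/a-a\le\dG(g_i,g_j)\le a|i-j|\qquad\text{for all } i,j.
\]
Geodesics are $1$-quasi-geodesics. Let $D_a\coloneqq M_a\sum_{k\ge0}(k+1)\,\eps(k/a-a)$, which is finite.

\begin{lem}\label{l.additive}
If $(g_i)$ is an $a$-quasi-geodesic and $l\le m\le n$, then
\[
\big|f(g_l,g_n)-f(g_l,g_m)-f(g_m,g_n)\big|\le D_a .
\]
\end{lem}

\begin{proof}
The left-hand side is $\big|[g_m,g_l;g_m,g_n]\big|$. Apply Lemma~\ref{l.sum} to the paths $(g_m,g_{m-1},\dots,g_l)$ and $(g_m,g_{m+1},\dots,g_n)$. We have $\dG(g_{m-i},g_{m+j})\ge(i+j)/a-a$, and at most $k+1$ pairs $(i,j)$ have sum $k$.
\end{proof}

\subsection{Triangles are slim}
We use the following count:
\begin{equation}\label{e.count}
\text{a geodesic has at most $2k+1$ points at distance $k$ from a given point.}
\end{equation}
Indeed, any two such points are at most $2k$ apart.

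\begin{proof}[Proof of Theorem~\ref{t.hyp}]
Fix an integer $L\ge1$ with $-\log\eps(L)\ge2D_1+1$. Consider a geodesic triangle with corners $x,y,z$ and a point $g$ on the side $[x,y]$. Let $R$ be the distance from $g$ to $[y,z]\cup[z,x]$. We must bound $R$, so we may suppose $R\ge L$. Then $\dG(g,y)\ge L$, and there is a point $g'$ of $[x,y]$, between $g$ and $y$, with $\dG(g,g')=L$.

Lemma~\ref{l.additive}, applied to this side with each of its two orientations, gives
\[
f(g,y)-f(g',y)\ge f(g,g')-D_1,\qquad
f(g',x)-f(g,x)\ge f(g',g)-D_1 .
\]
Adding these inequalities and using \eqref{e.sym}, we get $[g,g';y,x]\ge1$.

Now apply Lemma~\ref{l.sum} to the segment from $g$ to $g'$ and to the path from $y$ to $x$ along the two other sides. The segment stays within distance $L$ of $g$. So \eqref{e.count} yields
\[
1\le[g,g';y,x]\le 2M_1L\sum_{k\ge R}(2k+1)\,\eps(k-L).
\]
The right-hand side is the tail of a convergent series that does not depend on the triangle or on $g$. Hence $R$ is uniformly bounded.
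\end{proof}

\section{From domination to the Anosov property, and back}\label{s.anosov}

\subsection{Definitions and statement}
Let $\Gamma$ be word-hyperbolic, and let $\partial^{(2)}\Gamma$ be the set of pairs of distinct points of its boundary. The \emph{geodesic flow} is the flow $\phi^t(x,y,s)=(x,y,s+t)$ on $\UG=\partial^{(2)}\Gamma\times\R$, with the following structure \cite[\S8.3]{Gr}, \cite[Theorem~60]{Mi}:
\begin{itemize}
\item a properly discontinuous cocompact action of $\Gamma$, which commutes with the flow and induces the diagonal action on $\partial^{(2)}\Gamma$;
\item a $\Gamma$-invariant metric for which the orbit maps $\Gamma\to\UG$ are quasi-isometries and each line $s\mapsto(x,y,s)$ is a quasi-geodesic from $x$ to $y$, with uniform constants;
\item a continuous involution $\iota$ that commutes with $\Gamma$ and satisfies $\iota\phi^t=\phi^{-t}\iota$.
\end{itemize}

The \emph{linear flow} of $\rho$ is induced by $(z,v)\mapsto(\phi^tz,v)$ on the bundle $\Gamma\backslash(\UG\times\R^d)$. We describe everything on $\UG$. Fix a continuous family of Euclidean norms $\|\cdot\|_z$ on $\R^d$, $z\in\UG$, with $\|\rho(\gamma)v\|_{\gamma z}=\|v\|_z$. A \emph{dominated splitting of index $p$} for the linear flow is a continuous, $\rho$-equivariant, flow-invariant family of decompositions $\R^d=P_z\oplus Q_z$, with $\dim P_z=p$, such that for some $C,\lambda>0$,
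\begin{equation}\label{e.split}
\frac{\|w\|_{\phi^tz}}{\|v\|_{\phi^tz}}\le Ce^{-\lambda t}\,\frac{\|w\|_z}{\|v\|_z}
\qquad(z\in\UG,\ t\ge0,\ 0\ne v\in P_z,\ w\in Q_z).
\end{equation}
The representation is \emph{$p$-Anosov} if there is such a splitting of the form $P_{(x,y,s)}=\xi(x)$, $Q_{(x,y,s)}=\theta(y)$, where $\xi\colon\partial\Gamma\to\Gr_p(\R^d)$ and $\theta\colon\partial\Gamma\to\Gr_{d-p}(\R^d)$ are continuous and $\rho$-equivariant. These are the definitions of \cite[\S4.2]{BPS}.

\begin{teo}\label{t.main}
For a finitely generated group $\Gamma$, a representation $\rho\colon\Gamma\to\GL(d,\R)$ and $1\le p\le d-1$, the following are equivalent:
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{i.dom} $\rho$ is $p$-dominated;
\item\label{i.sum} $\rho$ satisfies \eqref{e.summable};
\item\label{i.ano} $\Gamma$ is word-hyperbolic and $\rho$ is $p$-Anosov;
\item\label{i.split} $\Gamma$ is word-hyperbolic and the linear flow of $\rho$ has a dominated splitting of index~$p$.
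\end{enumerate}
\end{teo}

To pass between the flow and the group, write $\|v\|_g\coloneqq\|\rho(g)^{-1}v\|$ for $g\in\Gamma$. For each compact set $K\subset\UG$ there is $a\ge1$ such that
\begin{alignat}{2}
a^{-1}\|v\|_g&\le\|v\|_z\le a\|v\|_g &\qquad&\text{if } z\in gK,\label{e.norms}\\
|t|/a-a&\le\dG(g,h)\le a\max\{|t|,1\} &&\text{if } z\in gK \text{ and } \phi^tz\in hK.\label{e.times}
\end{alignat}
The first line follows from compactness and equivariance, and the second from the stated properties of the metric.

\subsection{The limit maps}
In this subsection we assume \eqref{e.summable}, so $\Gamma$ is word-hyperbolic by Theorem~\ref{t.hyp}.

\begin{lem}\label{l.limit}
For every $x\in\partial\Gamma$, the limit $\xi(x)\coloneqq\lim_{g\to x}U_p(\rho(g))$ exists. The map $\xi$ is continuous and $\rho$-equivariant.
\end{lem}

\begin{proof}
Write $U(g)=U_p(\rho(g))$. Every point of a geodesic from $g$ to $h$ has word length at least $(g|h)\coloneqq\frac12(|g|+|h|-\dG(g,h))$. Apply Lemma~\ref{l.U}, with $A$ the identity, to each step of this geodesic. By \eqref{e.count},
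\[
\dist\big(U(g),U(h)\big)\le\max_{|\gamma|\le1}\kappa(\rho(\gamma))\sum_{k\ge(g|h)}(2k+1)\,\eps(k).
\]
As $g,h\to x$ we have $(g|h)\to\infty$, so the limit exists. If $W$ is an open neighborhood of $x$ in $\Gamma\cup\partial\Gamma$, then $\xi(W\cap\partial\Gamma)$ lies in the closure of $U(W\cap\Gamma)$; this gives continuity. Finally, Lemma~\ref{l.U} gives $\dist(\rho(\gamma)U(g),U(\gamma g))\le\kappa(\rho(\gamma))\,\eps(|g|)$. Letting $g\to x$ we obtain $\rho(\gamma)\xi(x)=\xi(\gamma x)$.
\end{proof}

\begin{lem}\label{l.growth}
Let $(g_n)_{n\ge0}$ be an $a$-quasi-geodesic converging to $x\in\partial\Gamma$. Then, for all $m\ge0$ and $v\in\xi(x)$,
\[
\|v\|_{g_0}\ge e^{-D_a}\,\sigma_p\big(\rho(g_0^{-1}g_m)\big)\,\|v\|_{g_m}.
\]
\end{lem}

\begin{proof}
By equivariance we may assume $g_m=\id$. Put $A=\rho(g_0)^{-1}$ and $X_n=\rho(g_n)$. For $n\ge m$, Lemma~\ref{l.additive} gives
\[
\left\|\Wedge^pA\cdot\frac{\Wedge^pX_n}{\|\Wedge^pX_n\|}\right\|\ge e^{-D_a}\|\Wedge^pA\|.
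\]
The operator $\Wedge^pX_n/\|\Wedge^pX_n\|$ is within $\tau_p(X_n)$ of an operator of norm one whose image is the line $\Wedge^pU_p(X_n)$. As $n\to\infty$, we have $\tau_p(X_n)\to0$ and $U_p(X_n)\to\xi(x)$. So the left-hand side tends to the norm of $\Wedge^pA$ on the line $\Wedge^p\xi(x)$, and we get
\[
\prod_{i=1}^p\sigma_i(A|_{\xi(x)})\ge e^{-D_a}\prod_{i=1}^p\sigma_i(A).
\]
By \eqref{e.minimax}, $\sigma_i(A|_{\xi(x)})\le\sigma_i(A)$ for $i<p$. Therefore $\sigma_p(A|_{\xi(x)})\ge e^{-D_a}\sigma_p(A)$, which is the assertion.
\end{proof}

By \eqref{e.inverse}, the function $\eps$ is the same for the indices $p$ and $d-p$. Hence both lemmas also hold for the index $d-p$. We write $\theta$ and $D'_a$ for the corresponding map and constant.

\subsection{Proof of the equivalence}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The implications \ref{i.dom}$\Rightarrow$\ref{i.sum} and \ref{i.ano}$\Rightarrow$\ref{i.split} are immediate.

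\smallskip
\ref{i.sum}$\Rightarrow$\ref{i.ano}.
We already know that $\Gamma$ is word-hyperbolic, and we have the maps $\xi$ and $\theta$. Fix a compact set $K$ with $\Gamma K=\UG$, and let $a$ be as in \eqref{e.norms} and \eqref{e.times}. Given $z=(x,y,s)$, choose $g_n\in\Gamma$ with $\phi^nz\in g_nK$ for each $n\in\Z$. Then $(g_n)$ is an $a$-quasi-geodesic from $x$ to $y$.

Let $v\in\xi(x)$ and $w\in\theta(y)$ be nonzero, let $n\ge0$, and put $A=\rho(g_n^{-1}g_0)$. Apply Lemma~\ref{l.growth} with index $p$ to the ray $(g_n,g_{n-1},\dots)$, and with index $d-p$ to the ray $(g_0,g_1,\dots)$. In view of \eqref{e.inverse}, we get
\[
\|v\|_{g_n}\ge e^{-D_a}\sigma_p(A)\,\|v\|_{g_0},\qquad
\|w\|_{g_n}\le e^{D'_a}\sigma_{p+1}(A)\,\|w\|_{g_0}.
\]
Dividing and using \eqref{e.norms},
\[
\frac{\|w\|_{\phi^nz}}{\|v\|_{\phi^nz}}\le a^4e^{D_a+D'_a}\,\eps(n/a-a)\,\frac{\|w\|_z}{\|v\|_z}.
\]
So there is an integer $N\ge1$, independent of $z$, $v$ and $w$, such that flowing for time $N$ at least halves the ratio $\|w\|_z/\|v\|_z$. In particular $v\ne w$, and therefore $\xi(x)\oplus\theta(y)=\R^d$. By cocompactness, flowing for a time in $[0,N]$ changes the ratio by a uniformly bounded factor. Iteration now gives \eqref{e.split} with $\lambda=(\log2)/N$.

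\smallskip
\ref{i.split}$\Rightarrow$\ref{i.dom}.
Since $\Gamma$ is infinite, the compact space $\partial\Gamma$ has at least two points. Metrize it by a distance $\delta$ of diameter $3$, attained at a pair $x_1,x_2$. Fix an $\iota$-invariant compact set $K\subset\UG$ containing $\{(x,y,0):\delta(x,y)\ge1\}$, and let $a$ be as in \eqref{e.norms} and \eqref{e.times}.

Let $\gamma\in\Gamma$ and put $\delta'(x,y)=\delta(\gamma x,\gamma y)$. We claim that some pair $x,y$ satisfies both $\delta(x,y)\ge1$ and $\delta'(x,y)\ge1$. Suppose not. Then $\delta'(x_1,x_2)<1$. Moreover, every point is at $\delta$-distance at least $1$ from some $x_i$, hence at $\delta'$-distance less than $1$ from that $x_i$. So $\delta'<3$ everywhere, which contradicts $\delta'(\gamma^{-1}x_1,\gamma^{-1}x_2)=3$.

The flow line of such a pair meets both $K$ and $\gamma^{-1}K$. Thus there are $z\in K$ and $t\in\R$ with $\phi^tz\in\gamma^{-1}K$. Replacing $(z,t)$ by $(\iota z,-t)$ if necessary, we may assume $t\ge0$. By \eqref{e.times}, $t\ge|\gamma|/a-1$. By \eqref{e.minimax}, \eqref{e.norms} and \eqref{e.split},
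\[
\tau_p(\rho(\gamma))\le\frac{\|\rho(\gamma)|_{Q_z}\|}{\sigma_p(\rho(\gamma)|_{P_z})}\le a^4Ce^{-\lambda t}\le a^4Ce^{\lambda}\,e^{-\lambda|\gamma|/a}.\qedhere
\]
\end{proof}

\begin{obs}
By Theorem~\ref{t.main}, a bound $\tau_p(\rho(\gamma))=O(|\gamma|^{-c})$ with $c>2$ already forces hyperbolicity and the Anosov property. We are not aware of an earlier statement of this fact; compare \cite[Theorem~1.1]{GGKW} and \cite[Corollary~1.2]{Ts}, where polynomial gaps are combined with further hypotheses.

The exponent $c=2$ is not enough. Let $\zeta\in\Z[i]$ act on $\C^2=\R^4$ by $\left(\begin{smallmatrix}1&\zeta\\0&1\end{smallmatrix}\right)$. The singular values are $s,s,s^{-1},s^{-1}$, where $s$ differs from the modulus of $\zeta$ by at most $1$. So $\tau_2$ is comparable to the inverse square of the word length. Yet $\Z[i]\cong\Z^2$ is not word-hyperbolic, and the restriction to $\Z$ is not $2$-dominated.
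\end{obs}

\section{Semi-simple target groups}\label{s.general}

Let $G$ be a real-algebraic semi-simple Lie group without compact factors. Let $\mu$ be its Cartan projection, $\Theta$ a non-empty set of simple restricted roots, and $P_\Theta$ the associated parabolic subgroup. A representation $\rho\colon\Gamma\to G$ is \emph{$\Theta$-dominated} if there are $\lambda,c>0$ such that
\[
\alpha\big(\mu(\rho(\gamma))\big)\ge\lambda|\gamma|-c\qquad(\alpha\in\Theta,\ \gamma\in\Gamma).
\]
For $P_\Theta$-Anosov representations we refer to \cite[Definition~2.10]{GW}. As in \cite[\S8]{BPS}, we return to the linear case through a standard fact from representation theory.

\begin{prop}[{\cite[Proposition~4.3]{GW}, \cite[\S3]{GGKW}}]\label{p.reduction}
There are a Euclidean space $V$ and a representation $\Phi\colon G\to\GL(V)$ such that:
\begin{enumerate}[label=\upshape(\roman*)]
\item $-\log\tau_1(\Phi(g))=\min_{\alpha\in\Theta}\alpha(\mu(g))$ for every $g\in G$;
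\item a representation $\rho$ of a word-hyperbolic group into $G$ is $P_\Theta$-Anosov if and only if $\Phi\circ\rho$ is $1$-Anosov.
\end{enumerate}
\end{prop}

\begin{teo}
A representation $\rho\colon\Gamma\to G$ of a finitely generated group is $\Theta$-dominated if and only if $\Gamma$ is word-hyperbolic and $\rho$ is $P_\Theta$-Anosov.
\end{teo}

\begin{proof}
By part (i) of Proposition~\ref{p.reduction}, $\rho$ is $\Theta$-dominated if and only if $\Phi\circ\rho$ is $1$-dominated. Apply Theorem~\ref{t.main} to $\Phi\circ\rho$, and then part (ii).
\end{proof}

\begin{thebibliography}{GGKW}

\bibitem[BM]{BM} A.~Blumenthal and I.~D.~Morris, \emph{Characterization of dominated splittings for operator cocycles acting on Banach spaces}, J. Differential Equations \textbf{267} (2019); arXiv:1512.07602.

\bibitem[BG]{BG} J.~Bochi and N.~Gourmelon, \emph{Some characterizations of domination}, Math. Z. \textbf{263} (2009), 221--231.

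\bibitem[BPS]{BPS} J.~Bochi, R.~Potrie and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem[Bow]{Bow} B.~H.~Bowditch, \emph{A topological characterisation of hyperbolic groups}, J. Amer. Math. Soc. \textbf{11} (1998), 643--667.

\bibitem[DK]{DK} P.~Duarte and S.~Klein, \emph{The avalanche principle and other estimates on Grassmann manifolds}, arXiv:1507.02967.

\bibitem[Fl]{Fl} W.~J.~Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. \textbf{57} (1980), 205--218.

\bibitem[GS]{GS} M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. \textbf{154} (2001), 155--203.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

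\bibitem[GGKW]{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. \textbf{21} (2017), 485--584.

\bibitem[Gui]{Gui} O.~Guichard, \emph{Groupes convexes-cocompacts en rang sup\'erieur}, S\'eminaire Bourbaki, expos\'e 1138, 2017.

\bibitem[GW]{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

\bibitem[KLP1]{KLP1} M.~Kapovich, B.~Leeb and J.~Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. \textbf{3} (2017), 808--898.

\bibitem[KLP2]{KLP2} M.~Kapovich, B.~Leeb and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings}, Geom. Topol. \textbf{22} (2018), 3827--3923.

\bibitem[La]{La} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

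\bibitem[Mi]{Mi} I.~Mineyev, \emph{Flows and joins of metric spaces}, Geom. Topol. \textbf{9} (2005), 403--482.

\bibitem[N\v{S}]{NS} B.~Nica and J.~\v{S}pakula, \emph{Strong hyperbolicity}, Groups Geom. Dyn. \textbf{10} (2016), 951--964.

\bibitem[QTZ]{QTZ} A.~Quas, P.~Thieullen and M.~Zarrabi, \emph{Explicit bounds for separation between Oseledets subspaces}, Dyn. Syst. \textbf{34} (2019); arXiv:1808.07230.

\bibitem[Ts]{Ts} K.~Tsouvalas, \emph{Anosov representations, strongly convex cocompact groups and weak eigenvalue gaps}, arXiv:2008.04462.

\end{thebibliography}

\end{document}
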